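\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}
\DeclareMathOperator{\sinv}{sinv}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\inv}[2]{\sinv_{#1}^{\leq #2}}
\newcommand{\Xcal}{\mathcal{X}}
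\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\title{The parameterized complexity of increasing arc-connectivity by inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a set $X$ of vertices in a digraph reverses every arc of the subdigraph induced by $X$. We determine the parameterized complexity of making a digraph $k$-arc-strong with at most $\ell$ inversions of size at most $p$.

Our main result is that for $k=1$ the problem is fixed-parameter tractable with respect to $p+\ell$, even for multidigraphs. This was open already for a single inversion, and also for every fixed $p\geq 3$. In contrast, for all fixed $k\geq 2$ and $p\geq 3$, we show that the problem is W[1]-hard with respect to $\ell$, even for $(k-1)$-arc-strong oriented graphs. These results answer both questions of H\"orsch and Picasarri-Arrieta on the parameterized complexity of the problem.

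We also show that, for every fixed $p\geq 4$, it is W[1]-hard with respect to $\ell$ to decide whether $\ell$ inversions of size at most $p$ can make an oriented graph acyclic. This settles a problem of Bang-Jensen et al.\ for all $p\neq 3$. All three results hold for inversions of size exactly $p$ as well.

\medskip
\noindent\textbf{Keywords:} Inversions, Strong connectivity, Fixed-parameter tractability, W[1]-hardness.
\end{abstract}

\section{Introduction}

We allow parallel arcs and digons in a \emph{multidigraph}, only digons in a \emph{digraph}, and neither in an \emph{oriented graph}. Further notation is collected in Section~\ref{sec:prelim}.

To \emph{invert} a set $X$ of vertices is to reverse all arcs with both ends in $X$. A multidigraph is \emph{$k$-arc-strong} if every nonempty proper set of vertices is entered by at least $k$ arcs, and \emph{strong} if it is $1$-arc-strong. We write $\inv{k}{p}(D)$ for the least number of inversions of size at most $p$ that make $D$ $k$-arc-strong.

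For $p=2$, computing this number is a classical reorientation problem. For larger $p$, two difficulties appear. Arcs with a common end are cheaper to reverse together than separately, and an inversion also reverses arcs that one would have preferred to keep. Exhaustive search decides whether $\inv{k}{p}(D)\leq \ell$ in time $n^{O(p\ell)}$. In this article we determine when $p$ and $\ell$ can be removed from the exponent. This is possible for strong connectivity. For every higher connectivity it is impossible unless $\mathrm{FPT}=\mathrm{W[1]}$, already for $p=3$.

We first review what was known, and then state our results.

\subsection{Previous work}

Belkhechine et al.~\cite{BBBP} introduced inversions as a means of making a tournament acyclic. For general oriented graphs, it is NP-hard to decide whether $\ell$ inversions suffice for this purpose, for every fixed $\ell\geq 1$~\cite{BCH,APSSW}. For tournaments, Alon et al.~\cite{APSSW} showed that the problem is FPT with respect to $\ell$; see also~\cite{ACJS}. Connectivity was first taken as the objective by Duron et al.~\cite{DHHR}. They proved that, for all fixed $k,\ell\geq 1$, it is NP-hard to decide whether $\ell$ inversions of unrestricted size can make an oriented graph $k$-arc-strong. So for general digraphs, an FPT algorithm needs a bound on the size of the inversions.

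\paragraph{Inversions of bounded size}
H\"orsch and Picasarri-Arrieta~\cite{HP} began the study of $\inv{k}{p}$. From a theorem of Frank~\cite{Frank}, they derived that $\inv{k}{2}$ can be computed in polynomial time for digraphs. For fixed $p\geq 3$ and $k\geq 1$, they proved APX-hardness and gave a $(4k-2+\varepsilon)$-approximation algorithm. They also obtained two W[1]-hardness results. One is with respect to $p$, for $\ell=1$ and any $k\geq 2$. The other is with respect to $\ell$, for $k=p=2$, and relies on parallel arcs. Their article ends with the following two questions.

\begin{question}[\cite{HP}]\label{q:p}
Can one decide whether a digraph $D$ satisfies $\inv{1}{p}(D)\leq 1$ in time $f(p)\cdot n^{O(1)}$, with $f$ computable?
\end{question}

\begin{question}[\cite{HP}]\label{q:l}
Can one decide whether a digraph $D$ satisfies $\inv{k}{p}(D)\leq \ell$ in time $f(\ell)\cdot n^{g(k,p)}$, with $f$ and $g$ computable?
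\end{question}

For acyclicity, Bang-Jensen et al.~\cite{BHHRRS} proved W[1]-hardness with respect to $p$ when $\ell=1$, and gave polynomial kernels for tournaments. For $p=2$ their problem is \textsc{Feedback Arc Set}, which is FPT by a theorem of Chen et al.~\cite{Chen}. They asked whether this extends to larger $p$.

\begin{question}[\cite{BHHRRS}]\label{q:acyclic}
Let $p\geq 3$ be fixed. Is it FPT with respect to $\ell$ to decide whether an oriented graph can be made acyclic by at most $\ell$ inversions of size at most $p$ (respectively exactly $p$)?
\end{question}

\paragraph{Strong connectivity under other operations}
Related problems fall on both sides of the tractability border. Klinkby, Misra, and Saurabh~\cite{KMS} showed that making a digraph strong by adding $\ell$ arcs from a given list is FPT. On the other hand, it is W[1]-hard to delete exactly $\ell$ vertices while preserving strong connectivity~\cite{GRRW}. Finding a cheapest strong subdigraph containing given terminals is W[1]-hard with respect to the number of terminals~\cite{GNS}.

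\subsection{Our contributions}

\paragraph{Strong connectivity}
Our main result answers Question~\ref{q:p} affirmatively, and does the same for the case $k=1$ of Question~\ref{q:l}.

\begin{theorem}\label{thm:fpt}
There are a computable function $f$ and a deterministic algorithm that, given a multidigraph $D$ and integers $p$ and $\ell$, decides in time $f(p+\ell)\cdot|D|^{O(1)}$ whether $D$ can be made strong by at most $\ell$ inversions of size at most $p$, and finds such inversions if they exist. The same holds for inversions of size exactly $p$.
\end{theorem}

In Section~\ref{sec:fpt}, we prove a more general statement. One may choose $q$ vertices and reverse arcs between them according to an arbitrary prescribed pattern, and the problem is still FPT with respect to $q$.

The proof has three steps. An uncrossing argument shows that the essential connections between the vertices of a solution form a forest. This leads to a relaxed problem that we can solve by dynamic programming. A relaxed solution may fail to be a true solution, since it can rely on paths that its own reversals destroy. However, we show that sufficiently many disjoint relaxed solutions can always be cut into pieces and reassembled into a true one. If there are not that many, then a maximal disjoint family of them meets every true solution. In both cases we obtain a small set of vertices on which to branch.

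The general tools are known: the uncrossing of cuts familiar from the theory of dijoins (see~\cite[Chapter~55]{Schrijver}), color coding~\cite{AYZ}, Monien's representative families~\cite{Monien}, Ramsey's theorem, and the packing-or-hitting argument behind sunflower kernels (see~\cite{book}). The relaxation and the reassembly are the new ingredients.

\paragraph{Higher connectivity}
For $k\geq 2$, Question~\ref{q:l} has a negative answer unless $\mathrm{FPT}=\mathrm{W[1]}$, even if the connectivity only has to increase by one.

\begin{theorem}\label{thm:hard}
Let $k\geq 2$ and $p\geq 3$ be fixed. It is W[1]-hard with respect to $\ell$ to decide whether a $(k-1)$-arc-strong oriented graph can be made $k$-arc-strong by at most $\ell$ inversions of size at most $p$. The same holds for inversions of size exactly $p$.
\end{theorem}

With the polynomial algorithm for $p=2$, this gives a complete classification.

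\begin{corollary}
For fixed $k\geq 1$ and $p\geq 2$, deciding whether a digraph $D$ satisfies $\inv{k}{p}(D)\leq \ell$ is FPT with respect to $\ell$ if $k=1$ or $p=2$, and W[1]-hard otherwise.
\end{corollary}

\paragraph{Acyclicity}
Finally, we settle Question~\ref{q:acyclic} for every $p$ except $3$.

\begin{theorem}\label{thm:acyclic}
Let $p\geq 4$ be fixed. It is W[1]-hard with respect to $\ell$ to decide whether an oriented graph can be made acyclic by at most $\ell$ inversions of size at most $p$. The same holds for inversions of size exactly $p$.
\end{theorem}

Theorems~\ref{thm:hard} and~\ref{thm:acyclic} are proved in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[q]=\{1,\dots,q\}$. For the input multidigraph $D$, we let $n=|V(D)|$ and $|D|=n+|A(D)|$, and we assume $n\geq 2$. The result of inverting all sets of a family $\Xcal$ is $\Inv(D;\Xcal)$. An arc is reversed in it exactly when an odd number of members of $\Xcal$ contain both its ends.

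Paths and walks are directed, except that a \emph{tree path} in an oriented forest ignores directions. A \emph{source component} (respectively \emph{sink component}) is a strong component that no arc enters (respectively leaves). A set \emph{separates} two elements if it contains exactly one of them. The letter $f$ denotes a computable function, which may differ from one statement to the next.

\subsection{Preliminary results}

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
There is a computable function $R$ such that every $c$-coloring of the edges of a complete graph on $R(c,m)$ vertices has a monochromatic clique on $m$ vertices.
\end{theorem}

The following form of color coding is obtained by composing an $r$-perfect family of hash functions with all maps from $[r]$ to $C$.

\begin{theorem}[Alon, Yuster, and Zwick~\cite{AYZ}]\label{thm:color}
Given an integer $r$, a set $V$ of size $n\geq 2$, and a set $C$ with $1\leq|C|\leq r$, one can compute in time $f(r)\cdot n^{O(1)}$ a family of at most $f(r)\log n$ maps $V\to C$ such that every map from a set of at most $r$ elements of $V$ to $C$ extends to a member of the family.
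\end{theorem}

We use representative families in the elementary form due to Monien~\cite{Monien}. We include the proof because our families are given implicitly.

\begin{proposition}\label{prop:rep}
Let $\mathcal R$ be a family of objects $\rho$, each equipped with a set $Z(\rho)$ of size at most $a$. Suppose that an oracle, given a set $B$, finds $\rho\in\mathcal R$ with $Z(\rho)\cap B=\emptyset$ or reports that none exists. Then at most $(a+1)^a$ oracle calls yield $\mathcal R'\subseteq\mathcal R$ of size at most $(a+1)^a$ with the following property. If $|B^*|\leq a$ and $Z(\rho)\cap B^*=\emptyset$ for some $\rho\in\mathcal R$, then this holds for some $\rho\in\mathcal R'$.
\end{proposition}
\begin{proof}
Start with $B=\emptyset$. If the oracle returns $\rho$, add $\rho$ to $\mathcal R'$ and, if $|B|<a$, recurse on $B\cup\{z\}$ for each $z\in Z(\rho)$. Let $B^*$ be as in the statement. A call with $B\subseteq B^*$ returns some $\rho$. Either $Z(\rho)$ avoids $B^*$, or there is a recursive call with a larger subset of $B^*$.
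\end{proof}

Both reductions start from the following problem, which is W[1]-hard with respect to $d$, see~\cite{book}.

\defproblem{Multicolored Clique}{A graph $G$ and a partition of $V(G)$ into nonempty independent sets $V_1,\dots,V_d$.}{Are there pairwise adjacent vertices $u_1\in V_1,\dots,u_d\in V_d$?}

\section{An FPT algorithm for strong connectivity}\label{sec:fpt}

This section contains the proof of Theorem~\ref{thm:fpt}. Let $D$ be a multidigraph and $F$ a graph on $[q]$. A \emph{placement} is an injective map $\phi$ from a subset of $[q]$ to $V(D)$. We obtain $D_\phi$ from $D$ by reversing all arcs between $\phi(i)$ and $\phi(j)$, for every $ij\in E(F)$ with $i$ and $j$ in the domain of $\phi$. A \emph{solution} is a placement $\phi$ with domain $[q]$ such that $D_\phi$ is strong.

\defproblem{Strong Pattern Reversal}{A multidigraph $D$ and a graph $F$ on $[q]$.}{Is there a solution?}

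\begin{theorem}\label{thm:pattern}
In time $f(q)\cdot|D|^{O(1)}$, one can find a solution of \textsc{Strong Pattern Reversal} or decide that none exists.
\end{theorem}

The algorithm extends a placement by one vertex at a time, using the next lemma.

\begin{lemma}\label{lem:branch}
Given a placement $\psi$ with domain $I\subsetneq[q]$, one can compute in time $f(q)\cdot|D|^{O(1)}$ a set $U\subseteq V(D)$ of size at most $f(q)\log n$ with the following property. If $\psi$ extends to a solution, then it extends to a solution $\phi$ with $\phi(i)\in U$ for some $i\notin I$.
\end{lemma}

We establish the forest structure in Section~\ref{sec:skeleton} and define the relaxed problem in Section~\ref{sec:real}. We solve the relaxed problem in Section~\ref{sec:search}, reassemble relaxed solutions in Section~\ref{sec:mix}, and conclude in Section~\ref{sec:derive}.

Until then, $\psi$ is fixed. Let $D_0=D_\psi$ and $Q=[q]\setminus I$. The elements of $Q$ are called \emph{nodes}. Let $T$ consist of $\psi(I)$ and of one vertex from every source or sink component of $D_0$. Then
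\begin{equation}\label{eq:dom}
\text{in $D_0$, every vertex is reachable from $T$ and can reach $T$.}
\end{equation}
If $\psi$ extends to a solution $\phi$, then every source or sink component of $D_0$ meets the image of $\phi$, and so $|T|\leq 2q$. We therefore assume $|T|\leq 2q$, since otherwise we may return $U=\emptyset$.

For $x,y\in V(D)\setminus T$, we write $x\leadsto y$ if there is a path from $x$ to $y$, possibly of length zero, in $D_0-T=D-T$.

\subsection{Templates and skeletons}\label{sec:skeleton}

A \emph{coloring} is a family $(W_i)_{i\in Q}$ of pairwise disjoint nonempty subsets of $V(D)\setminus T$ such that any two vertices of the same set have the same in-neighbors in $T$ and the same out-neighbors in $T$. The set $W_i$ holds the candidates for the node $i$. Some vertices may lie in no $W_i$.

An arc of $D_0$ between $t\in T$ and $w\in W_i$ is \emph{fragile} if $t=\psi(h)$ for some $h$ with $hi\in E(F)$. In other words, it would be reversed by placing $i$ at $w$. Let $e$ be an arc of $D_0$, in either direction, between $t\in T$ and $w\notin T$. The \emph{label} of $e$ is the node $i$ if $e$ is fragile and $w\in W_i$, and it is $t$ if $e$ is not fragile. For $x\in V(D)\setminus T$, we define
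\begin{align*}
\In(x)&=\{\text{labels of arcs $tw$ of $D_0$ with $t\in T$ and $w\leadsto x$}\},\\
\Out(x)&=\{\text{labels of arcs $wt$ of $D_0$ with $t\in T$ and $x\leadsto w$}\}.
\end{align*}
By~\eqref{eq:dom}, these are nonempty subsets of $T\cup Q$. Moreover,
\begin{equation}\label{eq:mono}
x\leadsto y\quad\text{implies}\quad \In(x)\subseteq\In(y)\ \text{ and }\ \Out(y)\subseteq\Out(x).
\end{equation}

A \emph{template} consists of a coloring and of sets $\In(i),\Out(i)\subseteq T\cup Q$ for all $i\in Q$. A \emph{tuple} of the template is a family $y=(y_i)_{i\in Q}$ with $y_i\in W_i$, $\In(y_i)=\In(i)$, and $\Out(y_i)=\Out(i)$ for all $i$. We only consider templates that have a tuple.

Given a template, let $\Gamma_0$ be the digraph on $T\cup Q$ with the following arcs.
\begin{itemize}[itemsep=0pt]
\item For distinct $t,t'\in T$, there is an arc $tt'$ if $D_0$ has a path from $t$ to $t'$ with no inner vertex in $T$.
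\item An arc of $D_0$ between $t\in T$ and $W_i$ gives an arc between $t$ and $i$. Its direction is reversed if the arc is fragile, and kept otherwise.
\end{itemize}
We obtain a multidigraph $\Gamma$ from $\Gamma_0$ by adding, for every node $i$, an \emph{in-leg} $ai$ for each $a\in\In(i)\setminus\{i\}$ and an \emph{out-leg} $ia$ for each $a\in\Out(i)\setminus\{i\}$.

\begin{proposition}\label{prop:basic}
Let $i$ be a node.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every $a\in\In(i)$ can reach every $a'\in\Out(i)$ in $\Gamma_0$.
\item Let $S\subseteq T\cup Q$ be entered by no arc of $\Gamma$. If $i\in S$, then $\In(i)\subseteq S$. If $i\notin S$, then $\Out(i)\cap S=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), take a tuple $y$. There are arcs $tw$ and $w't'$ with labels $a$ and $a'$ such that $w\leadsto y_i\leadsto w'$. Hence $t=t'$ or $tt'\in A(\Gamma_0)$. If $a\neq t$, then $tw$ is fragile and $at\in A(\Gamma_0)$. Likewise, $a'=t'$ or $t'a'\in A(\Gamma_0)$. Part (ii) holds because no leg enters $S$.
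\end{proof}

A \emph{link} is an ordered pair $ij$ of distinct nodes with $\In(i)\cap\In(j)\neq\emptyset$ and $\Out(i)\cap\Out(j)\neq\emptyset$. By~\eqref{eq:mono}, if $i\neq j$ and $y_i\leadsto y'_j$ for some tuples $y$ and $y'$, then both $ij$ and $ji$ are links.

A \emph{skeleton} is an inclusionwise minimal set $L$ of links such that $\Gamma+L$ is strong. By minimality, every $b\in L$ has a \emph{private set}, that is, a set $S\subseteq T\cup Q$ such that $b$ is the only arc of $\Gamma+L$ entering $S$. Proposition~\ref{prop:basic}(ii) applies to all private sets.

\begin{lemma}\label{lem:forest}
Let $L$ be a skeleton and $S$ a private set of $b\in L$. Then $b$ is the only link of $L$ whose ends are separated by $S$. Consequently, $(Q,L)$ is an oriented forest, and $S$ separates any two nodes whose tree path contains $b$.
\end{lemma}
\begin{proof}
Suppose that a link $b'\in L$ leaves $S$, and let $S'$ be a private set of $b'$. Write $b'=ij$, so that $i\in S\setminus S'$ and $j\in S'\setminus S$. By Proposition~\ref{prop:basic}(ii), the nonempty set $\In(i)\cap\In(j)$ lies in $S\cap S'$, and the nonempty set $\Out(i)\cap\Out(j)$ avoids $S\cup S'$. As $\Gamma+L$ is strong, each of $S\cap S'$ and $S\cup S'$ is entered by an arc. Such an arc enters $S$ or $S'$, and it is not $b'$. So $b$ enters both $S\cap S'$ and $S\cup S'$. Then $b$ enters $S'$, a contradiction.

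The remaining statements follow, because a cycle through $b$ in the underlying multigraph of $(Q,L)$ would cross $S$ at least twice.
\end{proof}

We call the components of $(Q,L)$ the \emph{trees} of $L$. An in-leg $ai$ is \emph{shared} if $a\in\In(j)$ for some node $j\neq i$ in the tree of $i$. Similarly, an out-leg $ia$ is \emph{shared} if $a\in\Out(j)$ for some such $j$. A path of $D_0$ that witnesses an unshared leg at $i$ cannot pass through the vertex of another node of that tree. This is why the next lemma is useful.

\begin{lemma}\label{lem:legs}
For every skeleton $L$, deleting all shared legs from $\Gamma+L$ leaves a strong multidigraph.
\end{lemma}
\begin{proof}
We delete the shared legs one at a time. Let $\Gamma'$ be the current strong multidigraph, which contains $\Gamma_0+L$. By symmetry, we may suppose that the next shared leg is an in-leg $ai$. Let $j\neq i$ be a node of the same tree with $a\in\In(j)$. Let $b$ be the first link of the tree path from $i$ to $j$, and let $S$ be a private set of $b$ in $\Gamma+L$.

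The set $S$ contains $i$ or $j$, so $a\in S$. Choose $s$ in the sets $\Out$ of both ends of $b$. Then $s\notin S$, and $a$ reaches $s$ in $\Gamma_0$ by Proposition~\ref{prop:basic}(i). A shortest path from $s$ to $S$ in $\Gamma'$ ends with $b$, and hence contains $i$. It has no arc with tail in $S$, so it does not use $ai$. Thus $a$ reaches $i$ in $\Gamma'-ai$, and $\Gamma'-ai$ is strong.
\end{proof}

\subsection{Realizations}\label{sec:real}

Let $y$ be a tuple and $ij$ a link. A \emph{route} for $ij$ is one of the following:
\begin{itemize}[itemsep=0pt]
\item a \emph{flip}, that is, an arc of $D$ from $y_j$ to $y_i$, provided that $ij\in E(F)$;
\item a \emph{jump}, that is, a path from $y_i$ to $y_j$ in $D-T$.
\end{itemize}
A \emph{realization} of a skeleton $L$ consists of a tuple and a route for every link of $L$. It is \emph{clean} if, for every link $b\in L$ routed by a jump, this jump contains no arc $y_gy_h$ with $gh\in E(F)$ and with $g,h$ in the tree of $b$.

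We search for realizations with a weaker property. Write $g\preceq h$ if $(Q,L)$ has a directed path from $g$ to $h$, possibly of length zero. An arc $y_gy_h$ is \emph{forbidden} for a link $ij$ if
\[
gh\in E(F),\qquad g\preceq i,\qquad\text{and}\qquad j\preceq h.
\]
A realization is \emph{admissible} if no jump contains an arc that is forbidden for its link. Admissible realizations are our relaxed solutions. We first show that every solution that places the nodes outside $T$ gives one.

\begin{lemma}\label{lem:complete}
Let $\phi$ be a solution extending $\psi$ with $\phi(Q)\cap T=\emptyset$. There is a set $B\subseteq V(D)\setminus(T\cup\phi(Q))$ of size at most $4q^2$ with the following property. Every coloring with $\phi(i)\in W_i$ and $B\cap W_i=\emptyset$ for all $i\in Q$ belongs to a template in which $(\phi(i))_{i\in Q}$ is the tuple of an admissible realization of some skeleton.
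\end{lemma}
\begin{proof}
Let $y_i=\phi(i)$ and $Y=T\cup\phi(Q)$. For every ordered pair of distinct vertices of $Y$, fix a path of $D_\phi$ from the first to the second with no inner vertex in $Y$, if there is one. Since $D_\phi$ is strong, these pairs form a strong digraph on $Y$. A fixed path of length at least two is also a path of $D_0$. For each such path with one end in $T$ and the other in $\phi(Q)$, put into $B$ the vertex of the path that is next to its end in $T$. Then $|B|\leq 2|T||Q|\leq 4q^2$.

Given a coloring as in the statement, set $\In(i)=\In(y_i)$ and $\Out(i)=\Out(y_i)$. A fixed path with both ends in $T$ gives an arc of $\Gamma_0$, and so does a fixed path of length one between $T$ and $y_i$. A longer fixed path between $t\in T$ and $y_i$ gives a leg between $t$ and $i$: its arc at $t$ has an end in $B$, and is therefore not fragile. Finally, a fixed path from $y_i$ to $y_j$ is either a reversed arc, which gives a flip, or a jump that contains no arc $y_gy_h$ with $gh\in E(F)$. In both cases $ij$ is a link. These links make $\Gamma$ strong, so they contain a skeleton, and their routes are as required.
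\end{proof}

Next we show that admissibility is enough to obtain a clean realization, at the price of changing the skeleton.

\begin{lemma}\label{lem:clean}
If $y$ is the tuple of an admissible realization of a skeleton $L$, then $y$ is the tuple of a clean realization of some skeleton $L'$.
\end{lemma}
\begin{proof}
Throughout the proof, the order $\preceq$ and the forbidden arcs refer to $L$. Consider the sets $L'$ of links, equipped with routes for $y$, such that $\Gamma+L'$ is strong, $i\preceq j$ for all $ij\in L'$, and no jump contains an arc forbidden for its link. The given realization is one of them. Choose one in which the routes have the smallest total number of arcs. Then $L'$ is a skeleton.

Let $b=ij\in L'$ be routed by a jump $P$. Let $J$ be the set of nodes $g$ in the tree of $L'$ containing $b$ for which $y_g\in V(P)$. It suffices to prove that $J=\{i,j\}$, since the arc $y_iy_j$ is forbidden for $b$ when $ij\in E(F)$. Suppose that $|J|\geq 3$.

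Choose $t\in\In(i)$ and $s\in\Out(j)$. By~\eqref{eq:mono}, we have $t\in\In(g)$ and $s\in\Out(g)$ for all $g\in J$. Fix a path $R$ from $s$ to $t$ in $\Gamma+L'$. Let $b'$ be a link of the minimal subtree containing $J$. By Lemma~\ref{lem:forest}, a private set of $b'$ separates two nodes of $J$. It therefore contains $t$ but not $s$, and so $b'$ lies on $R$. It follows that this subtree is a subpath of $R$, and it contains $b$.

Call a node of $J$ \emph{early} if it comes before $b$ on this subpath, and \emph{late} otherwise. Thus $i$ is early and $j$ is late. Listing $J$ in the order given by $P$, we find an early node $g$ that is immediately followed by a late node $h$. We have $g\preceq i\preceq j\preceq h$. Hence every arc forbidden for the link $gh$ is forbidden for $b$.

Replace $b$ by $gh$, routed by the subpath of $P$ from $y_g$ to $y_h$. This subpath is shorter than $P$, because $|J|\geq 3$. Shortcutting $R$ by $gh$ gives a path from $s$ to $t$ that avoids $b$. Since $i$ reaches $s$ and $t$ reaches $j$ in $\Gamma$, the multidigraph remains strong. This contradicts the choice of $L'$.
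\end{proof}

\subsection{Finding admissible realizations}\label{sec:search}

The two nodes of a forbidden arc lie on opposite sides of the link for which it is forbidden. This turns admissibility into a disjointness condition between sets of bounded size.

\begin{lemma}\label{lem:search}
Given a template, a skeleton $L$, and a set $X\subseteq V(D)$, one can find in time $f(q)\cdot|D|^{O(1)}$ an admissible realization of $L$ whose tuple avoids $X$, or decide that none exists.
\end{lemma}
\begin{proof}
We only place a node $i$ at vertices of $W_i\setminus X$ that have the prescribed sets $\In$ and $\Out$. Different trees impose no conditions on each other, so we treat a single tree, which we root arbitrarily.

Suppose that the tree is the union of two subtrees $H$ and $H'$ with exactly one common node $r$. Let $\rho$ be a realization of $H$ that is admissible as far as the nodes of $H$ are concerned. Its \emph{footprint} $Z(\rho)$ consists of
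\begin{itemize}[itemsep=0pt]
\item the vertices $y_g$ with $g\in V(H)\setminus\{r\}$, and
\item the vertices $w\in W_h$, with $h\in V(H')\setminus\{r\}$, such that placing $h$ at $w$ would make an arc between $w$ and some $y_g$, $g\in V(H)$, a forbidden arc on a jump of $\rho$.
\end{itemize}
For a link of $H$, the side of the link that does not contain $r$ lies in $H-r$. So each arc forbidden for this link has an end $y_g$ with $g\in V(H)\setminus\{r\}$. The link and $g$ determine the direction of this arc, and hence at most one arc of the jump. Therefore $|Z(\rho)|\leq q+q^2\leq 2q^2$.

Define footprints for $H'$ symmetrically. Since the sets $W_i$ are disjoint, we obtain the following.
\begin{equation}\label{eq:glue}
\parbox{0.82\textwidth}{Admissible realizations $\rho$ of $H$ and $\rho'$ of $H'$ that agree on $r$ form an admissible realization of the tree if and only if $Z(\rho)\cap Z(\rho')=\emptyset$.}
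\end{equation}

Call a family of admissible realizations of $H$ with $y_r=x$ \emph{sufficient} if, in every admissible realization of the tree with $y_r=x$, the part on $H$ can be replaced by a member of the family without losing admissibility. By~\eqref{eq:glue}, applying Proposition~\ref{prop:rep} with $a=2q^2$ to a sufficient family yields a sufficient family.

For a node $r$, let $H_r$ be the subtree formed by $r$ and its descendants. For a child $r'$ of $r$, let $H_{r,r'}$ consist of $H_{r'}$, the node $r$, and the link between $r$ and $r'$. From the leaves upwards, we compute a sufficient family of size at most $(a+1)^a$ for each of these subtrees and each position $x$ of $r$. For a leaf, this is trivial.

For $H_r$, take all admissible unions that use one stored realization of $H_{r,r'}$ with $y_r=x$ for each child $r'$. This family is sufficient, since the replacements can be made one child at a time. Its size is bounded in terms of $q$, so we can list it and apply Proposition~\ref{prop:rep}.

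For $H_{r,r'}$, take all admissible realizations with $y_r=x$ whose restriction to $H_{r'}$ is stored for some position of $r'$. This family is sufficient. To implement the oracle for a set $B$, go through the at most $(a+1)^a n$ stored realizations of $H_{r'}$. Discard those that become inadmissible when $y_r=x$, and those that already contribute a vertex of $B$ to the footprint. For each remaining one, look for a route for the new link. A flip is checked directly. To find a jump, delete from $D-T$ the arcs that are forbidden for the new link and the arcs whose use would put a vertex of $B$ into the footprint, and search for a path. Hence Proposition~\ref{prop:rep} can be applied within the required time.

The tree has an admissible realization if and only if one of the families stored for the whole tree is nonempty.
\end{proof}

\subsection{Combining disjoint realizations}\label{sec:mix}

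We now turn many relaxed solutions into a true one. A first attempt is to take each tree from a different realization, chosen at random. This fails when all copies of a reversed arc lie one after another on a path that we need. In that case, however, the path also connects different realizations. We use it to split the tree further, so that the arc is never reversed.

\begin{lemma}\label{lem:mix}
There is a computable function $M$ with the following property. Suppose that a template has $M(q)$ admissible realizations whose tuples are pairwise disjoint. Then $\psi$ extends to a solution $\phi$ such that every vertex of $\phi(Q)$ belongs to one of these tuples.
\end{lemma}
\begin{proof}
Let $\lambda=85q^5$, $m=2q\lambda+2$, and $M(q)=2^{q^2}R(4^{q^2},m)$. By Lemma~\ref{lem:clean}, the pigeonhole principle, and Theorem~\ref{thm:ramsey}, we can select tuples $y^1,\dots,y^m$ such that
\begin{itemize}[itemsep=0pt]
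\item they belong to clean realizations of one skeleton $L$, and
\item for $\alpha\neq\beta$, whether $y_i^\alpha\leadsto y_j^\beta$ depends only on $i$, on $j$, and on whether $\alpha<\beta$.
\end{itemize}
Write $i\nearrow j$ if $y_i^\alpha\leadsto y_j^\beta$ for $\alpha<\beta$, and $i\searrow j$ if this holds for $\alpha>\beta$. Both relations are transitive. A pair of distinct nodes $i,j$ is \emph{serial} if $i\nearrow j\nearrow i$ or $i\searrow j\searrow i$. Let $\Sigma$ consist of $ij$ and $ji$ for all serial pairs. All elements of $\Sigma$ are links.

Choose a minimal set $L_1\subseteq L$ such that $\Gamma+L_1+\Sigma$ is strong. Then choose a minimal set $\Sigma_1\subseteq\Sigma$ such that $\Gamma+L_1+\Sigma_1$ is strong. The disjoint union $L_1\cup\Sigma_1$ is a skeleton, and from now on shared legs refer to this skeleton. We call the components of $(Q,L_1)$ \emph{atoms}.

\begin{claim}\label{claim:serial}
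No atom contains a serial pair.
\end{claim}
\begin{proofclaim}
Let $i\neq j$ lie in one atom, and let $b\in L_1$ lie on their tree path. By the choice of $L_1$, the link $b$ has a private set $S$ that no link of $\Sigma$ enters. By Lemma~\ref{lem:forest}, the set $S$ separates $i$ and $j$. So $ij$ and $ji$ are not both in $\Sigma$.
\end{proofclaim}

An \emph{item} is an atom or a link of $\Sigma_1$. There are at most $2q$ items. We order them so that every $ij\in\Sigma_1$ lies between the atom of $i$ and the atom of $j$, with the atom of $i$ first if $i\nearrow j\nearrow i$ and last otherwise. Such an order exists because the incidence graph of the atoms and the links of $\Sigma_1$ is a forest.

Following this order, give the items disjoint intervals of $\lambda$ consecutive integers in $\{2,\dots,m-1\}$. Each item independently chooses a uniformly random \emph{index} in its interval. For a node $i$, let $\alpha(i)$ be the index of its atom. We extend $\psi$ by
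\[
\phi(i)=y_i^{\alpha(i)}\qquad(i\in Q).
\]
This is a placement, since the sets $W_i$ are disjoint and avoid $T$.

We now list the paths of $D_0$ that we wish to preserve. Some of them are assigned an atom, called their \emph{home}. Whenever there is a choice of path, it is made in advance for each possible value of the indices involved.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For each arc $tt'$ of $\Gamma_0$ inside $T$, take a path from $t$ to $t'$ with no inner vertex in $T$. It has no home.
\item For each unshared in-leg $ai$, take a path from $T$ to $\phi(i)$ whose first arc has label $a$ and which meets $T$ only in its first vertex. Proceed symmetrically for unshared out-legs. The home is the atom of $i$.
\item For each $ij\in L_1$, take its route in the realization with index $\alpha(i)$, if this route is a jump. The home is the atom of $i$.
\item For each $ij\in\Sigma_1$, with index $\gamma$, take a path of $D-T$ from $\phi(i)$ to $y_i^\gamma$ and one from $y_i^\gamma$ to $\phi(j)$. They exist by transitivity and by the order of the items. Their homes are the atoms of $i$ and of $j$, respectively.
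\end{enumerate}
There are at most $4q^2+6q^2+2q\leq 12q^2$ listed paths. None has an inner vertex in $T$, and none depends on the index of an atom other than its home. Call an arc of $D_0$ \emph{lost} if it is reversed in passing from $D_0$ to $D_\phi$. A lost arc has both ends in $T\cup\phi(Q)$, and at least one end in $\phi(Q)$.

\begin{claim}\label{claim:home}
A listed path with home $A$ contains no lost arc with both ends in $T\cup\phi(A)$.
\end{claim}
\begin{proofclaim}
Consider the path for an unshared in-leg $ai$. If it contained $\phi(g)$ with $g\in A\setminus\{i\}$, then $a\in\In(g)$ and the leg would be shared. So an arc as in the claim would be the whole path and would be fragile. Its label would then be $i$, whereas $a\neq i$. Out-legs are symmetric.

For paths of type (c), the claim holds because the realization is clean and $A$ lies in a tree of $L$.

For type (d), suppose that $i\nearrow j\nearrow i$, so that $1<\alpha(i)<\gamma<\alpha(j)<m$. The other case follows by reversing the order of the indices. If the first path contains $\phi(g)$ for a node $g$ of its home, then
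\[
y_i^1\leadsto y_i^{\alpha(i)}\leadsto y_g^{\alpha(i)}\leadsto y_i^\gamma.
\]
Hence $i\nearrow g\nearrow i$, and $g=i$ by Claim~\ref{claim:serial}. If the second path contains $\phi(g)$ for a node $g$ of its home, then
\[
y_j^1\leadsto y_i^\gamma\leadsto y_g^{\alpha(j)}\leadsto y_j^{\alpha(j)}\leadsto y_j^m.
\]
Hence $j\nearrow g\nearrow j$, and $g=j$. So each of the two paths meets $T\cup\phi(A)$ in a single vertex.
\end{proofclaim}

\begin{claim}\label{claim:foreign}
With positive probability, no listed path contains a lost arc.
\end{claim}
\begin{proofclaim}
Consider an entry of the list and an atom $A$ that is not its home. Condition on the indices of all items other than $A$. This determines the path $P$ of the entry, if there is one, and the set $Y=T\cup\phi(Q\setminus A)$. We count the values of the index of $A$ for which $P$ has a lost arc with an end in $\phi(A)$.

As $|Y|\leq 3q$, at most $6q$ vertices are next to a vertex of $Y$ on $P$. Each of them lies in at most one tuple. So lost arcs between $\phi(A)$ and $Y$ occur for at most $6q$ values.

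Now let $g,h\in A$ be distinct. Suppose that $P$ contains the arc $y_g^\alpha y_h^\alpha$ and, later, the arc $y_g^\beta y_h^\beta$, where $\alpha\neq\beta$. Then $y_g^\alpha\leadsto y_h^\beta$ and $y_h^\alpha\leadsto y_g^\beta$. So $g,h$ is a serial pair, contrary to Claim~\ref{claim:serial}. Thus lost arcs inside $\phi(A)$ occur for at most $q^2$ values.

Altogether at most $7q^2$ values are excluded. By Claim~\ref{claim:home} and the union bound, some listed path contains a lost arc with probability at most $12q^2\cdot q\cdot 7q^2/\lambda<1$.
\end{proofclaim}

Fix indices as in Claim~\ref{claim:foreign}, and identify each node $i$ with $\phi(i)$. We check that each arc of $\Gamma+L_1+\Sigma_1$, other than a shared leg, corresponds to a walk in $D_\phi$.
\begin{itemize}[itemsep=0pt]
\item An arc of $\Gamma_0$ inside $T$ corresponds to a path of type (a). An arc of $\Gamma_0$ between $T$ and a node is an arc of $D_\phi$, by the definition of a coloring.
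\item For an unshared in-leg $ai$, the path of type (b) starts at some $t\in T$, and $a=t$ or $at\in A(\Gamma_0)$. Out-legs are symmetric.
\item A link $ij\in L_1$ has either a jump of type (c), or a flip, which becomes an arc from $\phi(i)$ to $\phi(j)$.
\item A link of $\Sigma_1$ corresponds to its two paths of type (d).
\end{itemize}
By Lemma~\ref{lem:legs}, the set $T\cup\phi(Q)$ lies in one strong component of $D_\phi$. By~\eqref{eq:dom}, every other vertex has paths to and from this set in $D_0$, and shortest such paths contain no lost arc. Hence $D_\phi$ is strong.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:fpt}}\label{sec:derive}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Apply Theorem~\ref{thm:color} with $V=V(D)$, $r=5q^2$, and $C=Q\cup\{0\}$. For every map $\chi$ in the resulting family, we go through all ways of choosing, for each node $i$, an in-neighborhood and an out-neighborhood in $T$, and sets $\In(i)$ and $\Out(i)$. We let $W_i$ consist of the vertices of $\chi^{-1}(i)\setminus T$ with the chosen neighborhoods. If this gives a template with a tuple, we go through all its skeletons. In total, there are at most $f(q)\log n$ pairs of a template and a skeleton.

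For each pair, we apply Lemma~\ref{lem:search} repeatedly to collect admissible realizations with pairwise disjoint tuples. We stop when we have $M(q)$ of them or when no further one exists. Let $U$ consist of $T$ and the vertices of all collected tuples. The size of $U$ and the running time are as stated.

Suppose that $\psi$ extends to a solution $\phi$. If $\phi(Q)$ meets $T$, we are done. Otherwise, let $B$ be as in Lemma~\ref{lem:complete}. Some map $\chi$ sends $\phi(i)$ to $i$ for all $i\in Q$, and sends $B$ to $0$. Hence, for one of our pairs, $(\phi(i))_{i\in Q}$ is the tuple of an admissible realization. If fewer than $M(q)$ realizations were collected for this pair, then $\phi(Q)$ meets one of their tuples. If $M(q)$ were collected, then Lemma~\ref{lem:mix} gives a solution extending $\psi$ that places every node in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
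Start from the empty placement. If the current placement is defined on all of $[q]$, test whether it is a solution. Otherwise, compute $U$ by Lemma~\ref{lem:branch}, and recurse on all ways of placing one more element of $[q]$ at an unused vertex of $U$. By Lemma~\ref{lem:branch}, this finds a solution if one exists. The recursion has depth $q$ and at most $qf(q)\log n$ branches at each step. Since $(\log_2 n)^q\leq(2q)^q n$, the running time is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
The union of the inverted sets has some size $q\leq p\ell$. Go through all such $q$ and all families $\mathcal I$ of at most $\ell$ subsets of $[q]$, each of size at most $p$ (respectively exactly $p$). Let $F$ be the graph on $[q]$ whose edges are the pairs contained in an odd number of members of $\mathcal I$. For every placement $\phi$ with domain $[q]$, we have $D_\phi=\Inv(D;\{\phi(J):J\in\mathcal I\})$. It therefore suffices to apply Theorem~\ref{thm:pattern} to each of these graphs $F$.
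\end{proof}

\section{W[1]-hardness results}\label{sec:hard}

As in the reductions of~\cite{HP}, we choose the budget so that nothing can be wasted. In both proofs, a clique yields $\ell$ inversions of size exactly $p$, and any suitable family of at most $\ell$ inversions of size at most $p$ yields a clique. So each proof covers both versions of its theorem.

\subsection{Proof of Theorem~\ref{thm:hard}}

Fix $k\geq 2$ and $p\geq 3$, and let $(G,V_1,\dots,V_d)$ be an instance of \textsc{Multicolored Clique}. By adding a universal vertex as a new class, we may assume that $d$ is even. Let $\ell=6d^2$.

A \emph{block} is a copy of a sufficiently large $k$-arc-strong tournament; the use of such blocks comes from~\cite{HP}. We take a block $K$. For all $\sigma\in\{1,2\}$ and $i,j\in[d]$, we take two blocks $A^\sigma_{i,j}$ and $\bar A^\sigma_{i,j}$, called \emph{anchors}. For all $\sigma\in\{1,2\}$, $u\in V(G)$, and $j\in[d]$, we take two blocks $B^\sigma_{u,j}$ and $C^\sigma_{u,j}$. The index $j$ is read modulo $d$.

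A \emph{fork} consists of two paths, its \emph{prongs}, that share only their last vertex, the \emph{center}. The \emph{long} prong has $p-2$ arcs and the \emph{short} prong has one arc, so a fork has $p$ vertices. (For $p=3$, these are merely names.) We add the following forks.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item For all $\sigma,i,j$ and $u\in V_i$, a fork with center in $B^\sigma_{u,j}$. Its long prong starts in $A^\sigma_{i,j}$ and its short prong in $\bar A^\sigma_{i,j}$.
\item For all $\sigma,u,j$, a fork with center in $C^\sigma_{u,j}$, whose prongs start in $B^\sigma_{u,j}$ and $B^\sigma_{u,j+1}$. The long prong starts in the block whose second index is even.
\item For all $i,j\in[d]$ and all $u\in V_i$ and $v\in V_j$ that are equal or adjacent, two forks with centers in $K$. Their long prongs start in $C^1_{u,j}$ and their short prongs in $C^2_{v,i}$.
\end{enumerate}
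Each inner vertex of a prong lies in a new block of its own. The blocks are large enough that the forks are pairwise vertex-disjoint and that each block has $k$ designated \emph{spare} vertices in no fork.

For each block $X\neq K$, we do two more things. First, we add arcs from spare vertices of $K$ to spare vertices of $X$, so that $X$ is entered by exactly $k-1$ arcs if it is an anchor, and by exactly $k$ arcs otherwise. This is possible because at most $2\leq k$ fork arcs enter $X$, and none enters an anchor.

Second, we add a \emph{cable} consisting of $p\ell+1$ layers of $k$ new vertices. It has all arcs from the spare vertices of $X$ to the first layer, from each layer to the next, and from the last layer to the spare vertices of $K$.

This gives an oriented graph $D$ in polynomial time. A \emph{unit} is a block or a cable vertex. Contracting the blocks and deleting $K$ leaves an acyclic multidigraph, and we fix a topological order of it.

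\begin{lemma}\label{lem:units}
Let $D'$ arise from $D$ by reversing some fork arcs, and let $\kappa\leq k$. Suppose that the units can be ordered, starting with $K$, so that each other unit is entered in $D'$ by at least $\kappa$ arcs from earlier units. Then $D'$ is $\kappa$-arc-strong.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$ be entered by fewer than $\kappa$ arcs. Then $S$ is a union of units, and its first unit must be $K$. A vertex with $k$ out-neighbors in $S$ belongs to $S$. Going backwards along the cables, we see that $S$ contains every cable vertex and meets every block. So $S=V(D')$.
\end{proof}

In particular, $D$ is $(k-1)$-arc-strong. Theorem~\ref{thm:hard} follows from the next two lemmas.

\begin{lemma}
If $G$ has a multicolored clique, then $\ell$ inversions of size exactly $p$ make $D$ $k$-arc-strong.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_d$ be the clique. For all $\sigma,i,j$, select the forks with centers in $B^\sigma_{u_i,j}$ and in $C^\sigma_{u_i,j}$. For all $i,j$, select the two forks of type (3) for the pair $(u_i,u_j)$. These are $6d^2=\ell$ forks. Every fork is an induced subdigraph of $D$, so inverting their vertex sets reverses exactly their arcs.

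Each anchor gains one entering arc, and each other unit except $K$ gains as many as it loses. Hence every unit other than $K$ is now entered by exactly $k$ arcs. If such a unit meets a selected fork, then each arc entering it is a reversed arc or comes from $K$. List $K$ first, then the other units that meet selected forks in reverse topological order, and then the remaining units in topological order. Lemma~\ref{lem:units} applies with $\kappa=k$.
\end{proof}

\begin{lemma}
If $\inv{k}{p}(D)\leq\ell$, then $G$ has a multicolored clique.
\end{lemma}
\begin{proof}
Take a suitable family of inversions, and let $R$ be the set of arcs of $D$ between distinct units that it reverses. The arcs of $R$ have at most $p\ell$ ends in total. With their directions in $D$, each unit other than $K$ is left by at least as many arcs of $R$ as enter it, and each anchor is left by strictly more. So, after contracting the blocks, $R$ contains arc-disjoint paths to $K$, one from each of the $4d^2$ anchors.

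None of these paths uses a cable, since a cable has more than $p\ell$ layers. Each therefore consists of three prongs, of types (1), (2), and (3). Call these $2\ell$ prongs \emph{used}. The anchor of a path determines which of its prongs are long: the first is long if the anchor is some $A^\sigma_{i,j}$ rather than $\bar A^\sigma_{i,j}$, the second if $j$ is even, and the third if $\sigma=1$. Hence $\ell$ used prongs are long and $\ell$ are short.

Apart from centers, the used prongs contain $(p-2)\ell+\ell=(p-1)\ell$ distinct vertices. They therefore contain at most $\ell$ centers. It follows that in every fork either both prongs are used or neither is.

In particular, the paths from $A^\sigma_{i,j}$ and $\bar A^\sigma_{i,j}$ enter the same block $B^\sigma_{u,j}$, for some $u\in V_i$, and no path enters $B^\sigma_{u',j}$ for another $u'\in V_i$. The two paths leave $B^\sigma_{u,j}$ by the two prongs that start there. So the fork with center in $C^\sigma_{u,j}$ has a used prong, and its prong from $B^\sigma_{u,j+1}$ is used as well. Thus $u$ does not depend on $j$, and we denote it by $u^\sigma_i$.

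For all $i,j$, a used prong of type (3) starts in $C^1_{u^1_i,j}$. The other prong of its fork starts in a block $C^2_{v,i}$ with $v\in V_j$. It is used, so $v=u^2_j$. Hence $u^1_i$ and $u^2_j$ are equal or adjacent. For $i=j$ this gives $u^1_i=u^2_i$, as $V_i$ is independent. So $u^1_1,\dots,u^1_d$ form a clique.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:acyclic}}

Fix $p\geq 4$, let $(G,V_1,\dots,V_d)$ be an instance of \textsc{Multicolored Clique} with $d\geq 2$, and let $\ell=\binom d2$. A \emph{bundle} from $x$ to $y$ consists of $p\ell+1$ paths of length two from $x$ to $y$, with distinct new middle vertices. A \emph{guarded arc} is an arc together with a bundle in the same direction.

Order each $V_i$ cyclically, and write $u^+$ for the successor of $u$. For each $u\in V(G)$, create a vertex $w_u$. For all $i\neq j$ and $u\in V_i$, create a star $S_{u,j}$ whose arcs are directed away from its center $x_{u,j}$. It has $p-3$ leaves if $i<j$, and one leaf if $i>j$. Add a bundle from $w_u$ to $x_{u,j}$, and a bundle from each leaf of $S_{u,j}$ to $w_{u^+}$. The vertices created for the elements of $V_i$ form the \emph{$i$-th ring}.

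Finally, for $u\in V_i$ and $v\in V_{i'}$, add a guarded arc from $x_{u,j}$ to $x_{v,j'}$ in each of the following cases:
\begin{itemize}[itemsep=0pt]
\item $u=v$ and $j<j'$;
\item $i<i'$, unless $j=i'$, $j'=i$, and $uv\in E(G)$.
\end{itemize}
This gives an oriented graph $D$ in polynomial time. Theorem~\ref{thm:acyclic} follows from the next two lemmas.

\begin{lemma}
If $G$ has a multicolored clique, then $\ell$ inversions of size exactly $p$ make $D$ acyclic.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_d$ be the clique. For all $i<j$, invert $V(S_{u_i,j})\cup V(S_{u_j,i})$. This set has $p$ vertices and induces just the two stars.

Order the rings by increasing index. In the $i$-th ring, start with the leaves of the stars $S_{u_i,j}$. Then, for $u$ running cyclically from $u_i^+$ to $u_i$, list $w_u$, the centers $x_{u,j}$ by increasing $j$, and, if $u\neq u_i$, the leaves of the stars $S_{u,j}$. All bundles, all guarded arcs, and all star arcs now point forwards. So the resulting oriented graph is acyclic.
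\end{proof}

\begin{lemma}
If a family $\Xcal$ of at most $\ell$ sets of size at most $p$ makes $D$ acyclic, then $G$ has a multicolored clique.
\end{lemma}
\begin{proof}
In each bundle, some middle vertex lies in no set of $\Xcal$, so one path of the bundle survives. If, for each $u\in V_i$, some arc of some star $S_{u,j}$ were not reversed, then the $i$-th ring would contain a directed cycle. So there is $u_i\in V_i$ such that all arcs of all stars $S_{u_i,j}$ are reversed.

These $2\ell$ stars are disjoint and have $p\ell$ vertices in total. Hence each of their vertices lies in exactly one set of $\Xcal$. Since its arcs are reversed, each of these stars is contained in a single set of $\Xcal$.

The centers of two stars in the same set are not joined by a guarded arc. Otherwise that arc would be reversed, and would form a directed cycle with a surviving path of its bundle. So among our $2\ell$ stars, $S_{u_i,j}$ can share a set only with $S_{u_j,i}$, and only if $u_iu_j\in E(G)$. As $2\ell$ stars lie in at most $\ell$ sets, every star shares its set with another. Hence $u_1,\dots,u_d$ form a clique.
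\end{proof}

\section{Conclusion}

Unless $\mathrm{FPT}=\mathrm{W[1]}$, strong connectivity is the only arc-connectivity requirement that can be established by inversions in FPT time with respect to their number and size. We close with three questions that our methods leave open.

The function $f$ in Theorem~\ref{thm:fpt} is very large, mainly because of Ramsey's theorem in Lemma~\ref{lem:mix}.

\begin{question}
Can one decide whether $\inv{1}{p}(D)\leq\ell$ in time $2^{(p\ell)^{O(1)}}\cdot n^{O(1)}$?
\end{question}

Lemma~\ref{lem:mix} combines pieces of different realizations without regard to their cost.

\begin{question}
Given nonnegative vertex weights, is it FPT with respect to $p$ to find a minimum-weight set of at most $p$ vertices whose inversion makes a digraph strong?
\end{question}

Finally, the proof of Theorem~\ref{thm:acyclic} puts two disjoint arcs into one inversion, and so it needs $p\geq 4$. One case of Question~\ref{q:acyclic} remains.

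\begin{question}
Is it FPT with respect to $\ell$ to decide whether an oriented graph can be made acyclic by at most $\ell$ inversions of size at most $3$ (respectively exactly $3$)?
\end{question}

\end{document}
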